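\documentclass[twoside,11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}\def\Z{\mathbb{Z}}\def\T{\mathbb{T}}
\def\E{\mathbb{E}}\def\P{\mathbb{P}}
\def\rmd{\mathrm{d}}\def\rme{\mathrm{e}}\def\rmi{\mathrm{i}}
\def\Cov{\mathrm{Cov}}\def\Re{\mathrm{Re}}

\begin{document}

\title[Identification for functions of Gaussian processes]{Identification of the transformation and of the Hermite rank for functions of Gaussian processes with long memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 62M10, 60G10; Secondary 60G15, 62G05}
\keywords{Gaussian subordination; Hermite rank; identifiability; long-range dependence; relative entropy}

\begin{abstract}
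We consider stationary sequences $Y_t=G(X_t)$, where $X$ is an unobserved Gaussian sequence with long memory and $G$ is an unknown measurable function. We prove that such a representation is unique. Up to obvious changes of sign, the law of $Y$ determines both $G$ and the covariance of $X$, among all measurable functions and all stationary Gaussian sequences. No monotonicity or smoothness is required, and $Y$ may take only two values. We also describe all the representations when the observations are noisy. We deduce that $G$, its Hermite rank, and the memory parameter and covariance of $X$ can be estimated consistently from one trajectory. For the Hermite rank we give an explicit estimator whose probability of error decays at essentially the best possible speed.
\end{abstract}

\maketitle

\section{Introduction}

Gaussian subordination is a basic model for non-Gaussian time series with long-range dependence. Its limit theory goes back to \cite{DM,Taq} and \cite{BM}. One observes
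\begin{equation}\label{e:model}
Y_t=G(X_t),\qquad t\in\Z,
\end{equation}
where $X$ is a centered stationary Gaussian sequence with unit variance. In the usual semiparametric setting, $X$ has spectral density
\begin{equation}\label{e:sdf}
f(\lambda)=|1-\rme^{-\rmi\lambda}|^{-2d}f^*(\lambda),\qquad 0<d<1/2,
\end{equation}
with $f^*$ bounded, and continuous and positive at the origin. The large sample behavior of $Y$ is governed by $d$ and by the \emph{Hermite rank} $q_0$ of $G$. This is the least $m\ge1$ such that $\E[G(X_0)H_m(X_0)]\ne0$, where $H_m$ is the $m$th Hermite polynomial.

Neither $d$ nor $q_0$ is directly observed. Clausel, Roueff, Taqqu and Tudor \cite{CRTT} studied the wavelet estimator for $G=H_{q_0}$. It estimates the memory parameter of $Y$, which is the single combination
\[
\delta(q_0)=q_0d-(q_0-1)/2 ,
\]
assumed positive. For $q_0\ge2$, its rate of convergence depends on $d$, and its Rosenblatt limit depends on both $d$ and $q_0$. For a general $G$, the limit theory and the tests of \cite{CRT} involve further terms of the Hermite expansion. Recent estimators for Hermite processes \cite{AT,LT} also concern the scaling exponent of the observed process. Any use of such results leads to a prior question: can $G$, $q_0$ and $d$ be learned from $Y$, and are they even determined by its law?

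The answer is classical when $G$ is strictly increasing, since $X$ is then recovered from the marginal distribution of $Y$. But the rank is then one. In the general case, Beran, M\"ohrle and Ghosh \cite{BMG} test rank one against higher ranks, and the resampling methods of \cite{HJL,BTZ} avoid estimating the rank. Bai and Taqqu \cite{BT1,BT2} showed that a rank greater than one is destroyed by a small shift of the argument of $G$. Identifiability theorems for related latent variable models \cite{GLL,Hal} assume additive noise on the latent variable or on an injective function of it. We know of no earlier uniqueness theorem for \eqref{e:model} with a general $G$, and of no earlier consistent estimator of $q_0$ in that setting.

In this work we establish:
\begin{enumerate}[a)]
\item the uniqueness of the representation \eqref{e:model} up to signs, for every nonconstant measurable $G$, with no assumption on the competing Gaussian sequence;
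\item the existence of strongly consistent estimators of $G$, $q_0$, $d$ and the covariance of $X$ under \eqref{e:sdf};
\item an explicit estimator of $q_0$ from $n$ observations, with error probability $\exp(-n^{1-2d}/\omega_n)$ for an arbitrarily slowly diverging $\omega_n$, together with a matching lower bound.
\end{enumerate}
The rank is arbitrary, so $Y$ itself may have short memory. Dependence in $X$ is essential: if $X$ is white noise, only the distribution of $G(X_0)$ can be identified.

The proof of a) uses the sensitivity to shifts as a tool. Under long memory, adding a slowly varying sequence to $X_1,\dots,X_n$ costs only $o(n)$ in relative entropy. The same change of the law of $Y$ can be produced at no greater cost in any second representation, and we show that it must come from a shift there as well. The curve formed by the laws of $G(X+h)$, $h\in\R$, is therefore intrinsic to $Y$. The covariances at large lags fix its parametrization up to a scale factor, and a Gaussian deconvolution gives $G$. The low cost of shifts is the mechanism behind the critical large deviations of Bolthausen and Deuschel \cite{BD}. The link between the rank and the analytic function $h\mapsto\E G(X_0+h)$ is used in \cite{BT2}. To pass from a) to b) we follow the approach to hypothesis testing of Cover \cite{Cov} and of Dembo and Peres \cite{DP}.

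Section~\ref{s:model} describes the model, allowing for observation noise. The uniqueness theorems are stated in Section~\ref{s:main} and the estimation results in Section~\ref{s:est}. Section~\ref{s:entropy} studies perturbations with small relative entropy. These are applied in Section~\ref{s:spectrum} to the spectrum of a second representation, and in Section~\ref{s:shifts} to the shifts. The theorems are proved in Section~\ref{s:proofs}. Appendix~\ref{s:app} collects technical lemmas.

\section{The subordination model}\label{s:model}

A \emph{standard Gaussian sequence} is a centered stationary Gaussian sequence $X=\{X_t\}_{t\in\Z}$ with unit variance. We write its covariance as
\[
\rho(k)=\int_\T\rme^{\rmi k\lambda}\mu(\rmd\lambda),
\]
where the circle $\T$ is identified with $(-\pi,\pi]$. Throughout, $\xi$ and $\xi'$ are independent $\mathcal N(0,1)$ variables, $\gamma$ is their law, and $H_m$ has leading coefficient one.

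Let $K(x,\rmd y)$ be a Markov kernel from $\R$ to $\R$. We write $Y=K(X)$ if, given $X$, the $Y_t$ are independent with laws $K(X_t,\cdot)$. We always realize $Y_t$ as a fixed measurable function of $(X_t,\eta_t)$, where the $\eta_t$ are i.i.d.\ $\mathcal N(0,1)$ and independent of $X$. The model \eqref{e:model} is the case $K(x,\cdot)=\delta_{G(x)}$. Another example is the stochastic volatility model $Y_t=\sigma(X_t)\varepsilon_t$. Functions and kernels that agree for almost every $x$ are identified. The words \emph{constant} and \emph{even} refer to the dependence on $x$.

Two operations leave the law of $Y$ unchanged.
\begin{enumerate}[(i)]
\item \emph{Alternation.} If $K$ is even, one may replace $X_t$ by $(-1)^tX_t$, that is, $\rho(k)$ by $(-1)^k\rho(k)$.
\item \emph{Transfer of white noise.} For $0<|a|\le1$, set
\[
K_a(x,\cdot)=\E K\big(ax+\sqrt{1-a^2}\,\xi,\cdot\big),\qquad
\rho_a(0)=1,\qquad \rho_a(k)=a^2\rho(k)\quad(k\ne0).
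\]
Then $(K_a,\rho)$ and $(K,\rho_a)$ give the same law. The case $a=-1$ is the reflection $x\mapsto-x$.
\end{enumerate}

For $h\in\R$, let $P_h$ be the law of the sequence $K(X+h)$. For a bounded Borel function $\phi$, put
\[
K\phi(x)=\int\phi(y)K(x,\rmd y),\qquad g_\phi(h)=\E K\phi(h+\xi).
\]
We use two standard facts. First, if $F$ is bounded and $V$ is a nondegenerate Gaussian vector, then $x\mapsto\E F(x+V)$ is Lipschitz and real analytic, and it determines $F$ almost everywhere. In particular the functions $g_\phi$ determine $K$. The kernel is constant, or even, exactly when all the $g_\phi$ are.

Second, let $F\in L^2(\gamma)$ and $b_m(F)=\E[F(\xi)H_m(\xi)]$. For a Gaussian pair $(U,V)$ with $\mathcal N(0,1)$ marginals and correlation $r$, Mehler's formula reads
\begin{equation}\label{e:mehler}
\Cov(F(U),F(V))=\sum_{m\ge1}\frac{b_m(F)^2}{m!}\,r^m .
\end{equation}
Since $b_m(K\phi(h+\cdot))=g_\phi^{(m)}(h)$, this gives
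\begin{equation}\label{e:cov}
\Cov_{P_h}(\phi(Y_0),\phi(Y_k))=\sum_{m\ge1}\frac{g_\phi^{(m)}(h)^2}{m!}\,\rho(k)^m,\qquad k\ne0 .
\end{equation}
Objects attached to a second pair $(\tilde K,\tilde X)$ carry a tilde.

\section{Main result}\label{s:main}

Long memory enters through the following condition, which is much weaker than \eqref{e:sdf}.

\medskip
\noindent\textbf{Assumption L.} $X$ is a standard Gaussian sequence with a spectral density $f$ such that
\[
\operatorname*{ess\,sup}_{\lambda}f(\lambda)=\infty\qquad\text{and}\qquad
\operatorname*{ess\,sup}_{\lambda}\lambda^2f(\lambda)<\infty .
\]

\begin{theorem}\label{t:main}
Let $X$ satisfy Assumption~L and let $G$ be a nonconstant Borel function. Let $\tilde X$ be any standard Gaussian sequence and $\tilde G$ any Borel function. Suppose that $\{G(X_t)\}$ and $\{\tilde G(\tilde X_t)\}$ have the same law. Then, for some $a\in\{-1,1\}$,
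\[
\tilde G(x)=G(ax)\quad\text{for almost every }x.
\]
Moreover, either $\tilde\rho=\rho$, or $G$ is even and $\tilde\rho(k)=(-1)^k\rho(k)$ for all $k$.
\end{theorem}

With noisy observations, operations (i) and (ii) are the only sources of ambiguity.

\begin{theorem}\label{t:noise}
Let $X$ satisfy Assumption~L and let $K$ be a nonconstant kernel. Let $\tilde X$ be any standard Gaussian sequence and $\tilde K$ any kernel. Suppose that $K(X)$ and $\tilde K(\tilde X)$ have the same law. Then, possibly after an alternation of $\tilde X$ if $\tilde K$ is even, there is $a$ with $0<|a|\le1$ such that
\[
\text{either}\quad (K,\tilde\rho)=(\tilde K_a,\rho_a)\qquad\text{or}\quad(\tilde K,\rho)=(K_a,\tilde\rho_a).
\]
\end{theorem}

Both theorems are proved in Section~\ref{s:proofs}.

\begin{remark}
For $G\in L^2(\gamma)$, the Hermite rank is thus a property of the law of $Y$. So are all the coefficients $b_m(G)$, up to one common choice of $a$ in $a^mb_m(G)$.
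\end{remark}

\begin{remark}
Let $A$ be a Borel set with $0<\gamma(A)<1$. The law of the binary sequence $\mathbf 1\{X_t\in A\}$ determines $A$, up to reflection and null sets. As another example, take for $\tilde X$ the standardized version of $Y$: if $\{G(X_t)\}$ is a Gaussian sequence, then $G$ is affine.
\end{remark}

\section{Estimation of the transformation and of the Hermite rank}\label{s:est}

We now observe $Y_1,\dots,Y_n$ from \eqref{e:model}. Integrated series, as in \cite{CRTT}, are covered after differencing.

\subsection{The whole model}

\begin{theorem}\label{t:est}
There exist estimators $\hat q_n$, $\hat d_n$, $\hat\rho_n$, $\hat G_n$, depending only on $Y_1,\dots,Y_n$, with the following property. For every nonconstant $G\in L^2(\gamma)$ and every standard Gaussian sequence satisfying \eqref{e:sdf}, almost surely, $\hat q_n=q_0$ for all large $n$, and
\[
\hat d_n\to d,\qquad \hat\rho_n(k)\to\rho(k)\ \text{ for all }k,\qquad
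\min_{a=\pm1}\|\hat G_n-G(a\,\cdot)\|_{L^1(\gamma)}\to0 .
\]
\end{theorem}

These estimators come from matching moments over compact sets of parameters. We obtain no rate for $\hat G_n$ and make no claim of computational efficiency.

\subsection{An explicit estimator of the rank}

For the rank, one moment of order four suffices. Choose integers $\ell=\ell_n\to\infty$ with $\ell_n=o(\log n)$, and put $n'=n-3\ell$. Clip and center the data:
\[
Y'_t=\max(-\rme^\ell,\min(Y_t,\rme^\ell)),\qquad Y^\circ_t=Y'_t-\frac1{n'}\sum_{s=1}^{n'}Y'_s .
\]
Then set
\[
\hat r_i=\frac1{n'}\sum_{t=1}^{n'}Y^\circ_tY^\circ_{t+i\ell}\quad(i=1,2),\qquad
\hat m=\frac1{n'}\sum_{t=1}^{n'}Y^\circ_tY^\circ_{t+\ell}Y^\circ_{t+2\ell}Y^\circ_{t+3\ell},\qquad
\hat\beta=\log_2\frac{\hat r_1}{\hat r_2}.
\]
For $q\ge1$ and $\beta>0$, let
\[
T_q(\beta)=\sum_{i+j+k=q}\Big(\frac{q!}{i!\,j!\,k!}\Big)^2\,4^{-j\beta/q}\,3^{-k\beta/q},
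\]
the sum being over nonnegative integers. Define
\[
q^*_n=\min\big\{q\ge1:\ 2\hat m/\hat r_1^{\,2}<T_q(\hat\beta)+T_{q+1}(\hat\beta)\big\},\qquad
d^*_n=\tfrac12\big(1-\hat\beta/q_n^*\big).
\]
Arbitrary values are assigned unless $\hat r_1>\hat r_2>0$.

\begin{theorem}\label{t:rank}
Let $X$ be a standard Gaussian sequence and let $0<d<1/2$.
\begin{enumerate}[(a)]
\item Suppose that $\rho(k)\sim ck^{2d-1}$ as $k\to\infty$, with $c>0$, and that $G\in L^2(\gamma)$ is nonconstant. Then $d_n^*\to d$ almost surely and, for all large $n$,
\[
\P(q_n^*\ne q_0)\le\exp\big(-n^{1-2d}\rme^{-9\ell_n}\big).
\]
\item Suppose that $X$ has a spectral density $f(\lambda)\ge c|\lambda|^{-2d}$ on $\T$, with $c>0$. Let $\bar q_n$ be any estimator that converges in probability to the Hermite rank for every nonconstant function in $L^2(\gamma)$. If $G\in L^p(\gamma)$ for some $p>2$ and $G$ has rank $q_0\ge2$, then
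\[
n^{2d-1}\log\P(\bar q_n\ne q_0)\to0 .
\]
\end{enumerate}
\end{theorem}

Theorems~\ref{t:est} and~\ref{t:rank} are proved in Section~\ref{s:proofs}. Both hypotheses on $X$ hold for the FARIMA$(0,d,0)$ sequence. By (b), no consistent estimator reaches the error probability $\exp(-\varepsilon n^{1-2d})$, even when $\rho$ is known. By (a), this can be approached as closely as one wishes, since $\ell_n$ may diverge arbitrarily slowly.

\begin{remark}
The estimated rank is eventually exact, so a limit theorem that assumes $q_0$ known remains valid when $q_0$ is replaced by $\hat q_n$. For instance, let $\hat\delta$ be the wavelet estimator of $\delta(q_0)$ in \cite{CRTT}. Then $\frac12-(\frac12-\hat\delta)/\hat q_n$ estimates $d$ at the same rate, with the same limit divided by $q_0$.
\end{remark}

\section{Perturbations with small relative entropy}\label{s:entropy}

We denote relative entropy by $D(\cdot\|\cdot)$. Its basic properties are recalled in Appendix~\ref{s:app}. For a spectral measure $\mu$, let $\Lambda_n(\mu)$ be the largest eigenvalue of the covariance matrix of $n$ consecutive terms. Let
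\[
M_n(\mu)=\sup\{n\mu(I):\ I\text{ a closed arc of length }1/n\}.
\]
A frequency is \emph{singular} if it has no neighborhood on which $\mu$ has a bounded density. The set of singular frequencies is denoted by $S(\mu)$. We call $\mu$ \emph{regular outside the origin} if it is absolutely continuous and $S(\mu)\subset\{0\}$. Its density is then bounded outside every neighborhood of $0$. This is the case under Assumption~L.

\subsection{Cheap shifts}

Let $I$ be a closed arc of length $1/n$ with center $\lambda_I$ and $\mu(I)>0$. Set
\[
w_I(k)=\frac1{\mu(I)}\int_I\rme^{\rmi k\lambda}\mu(\rmd\lambda).
\]
For $1\le k\le n$ and $\lambda\in I$, we have $|k(\lambda-\lambda_I)|\le1/2$. Hence
\begin{equation}\label{e:w}
\tfrac12\le|w_I(k)|\le1,\qquad |w_I(k+1)-\rme^{\rmi\lambda_I}w_I(k)|\le1/n .
\end{equation}
By \eqref{e:CM}, for $z\in\mathbb C$,
\begin{equation}\label{e:cost}
D\big(\mathrm{law}(X+\Re(zw_I))\,\big\|\,\mathrm{law}(X)\big)\le\frac{|z|^2}{2\mu(I)} .
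\end{equation}
This is $o(n)$ whenever $n\mu(I)\to\infty$. Below, a \emph{complex Gaussian} $z$ has independent $\mathcal N(0,1)$ real and imaginary parts. Then $\Cov(\Re(zw),\Re(zw'))=\Re(w\overline{w'})$.

A perturbation can be moved from one representation to another. Let $R_n$ be a law on $\R^n$ with density $\varphi_n$ with respect to the law of $(Y_1,\dots,Y_n)$. On any probability space that carries a representation of $Y$, the \emph{lift} of $R_n$ is
\[
Q_n=\varphi_n(Y_1,\dots,Y_n)\cdot\P .
\]
Under $Q_n$, the vector $(Y_1,\dots,Y_n)$ has law $R_n$. Moreover $D(Q_n\|\P)=D(R_n\|\mathrm{law}(Y_1,\dots,Y_n))$.

\subsection{Reduction to the low frequencies}

Suppose that $\mu$ is regular outside the origin and let $Y=K(X)$. For small $\delta>0$, write $X=L+Z$, where $L$ and $Z$ are the spectral projections of $X$ on $[-\delta,\delta]$ and on its complement. They are independent, and $Z$ has a bounded spectral density.

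A \emph{cylinder function} is a Borel map $\Phi:\R^{p+1}\to[-1,1]$. For $x\in\R^{p+1}$, put
\[
\bar\Phi(x)=\E\int\Phi(y)\prod_{t=0}^pK(x_t+X_t,\rmd y_t).
\]
The vector $(X_0,\dots,X_p)$ is nondegenerate because $\mu$ has a density. Hence $\bar\Phi$ is Lipschitz and real analytic. Note that $P_h\Phi=\bar\Phi(h,\dots,h)$.

\begin{proposition}\label{p:red}
For each cylinder function $\Phi$ there are numbers $\omega_\Phi(\delta)$, tending to $0$ with $\delta$, with the following property. If $D(Q_n\|\P)=o(n)$ along some sequence of integers $n$, then along that sequence
\[
\limsup_n\frac1n\sum_{k=1}^{n-p}\Big|\E_{Q_n}\big[\Phi(Y_k,\dots,Y_{k+p})-\bar\Phi(L_k,\dots,L_{k+p})\big]\Big|\le\omega_\Phi(\delta).
\]
\end{proposition}

\begin{proof}
Define $\bar\Phi^\delta$ like $\bar\Phi$, with $Z$ in place of $X$. As $\delta\to0$, the covariance matrix of $(Z_0,\dots,Z_p)$ converges to that of $(X_0,\dots,X_p)$. The two laws therefore approach each other in total variation, and $\omega_\Phi(\delta)=\|\bar\Phi^\delta-\bar\Phi\|_\infty\to0$.

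Put $\Delta_k=\Phi(Y_k,\dots,Y_{k+p})-\bar\Phi^\delta(L_k,\dots,L_{k+p})$. Let $c_k$ be the sign of $\E_{Q_n}\Delta_k$ and $T=\sum_kc_k\Delta_k$. Under $\P$, each $\Delta_k$ is centered given $L$. We apply Lemma~\ref{l:hoeff} to $Z$, conditionally on $L$. Since the spectral density of $Z$ is bounded, we get $\log\E\rme^{sT}\le Cns^2$, with $C$ depending only on $\mu$, $\delta$ and $p$. By \eqref{e:ent},
\[
\frac1n\sum_k|\E_{Q_n}\Delta_k|=\frac1n\E_{Q_n}T\le\frac{D(Q_n\|\P)}{ns}+Cs .
\]
Let $n\to\infty$ and then $s\to0$.
\end{proof}

\section{The spectrum of a second representation}\label{s:spectrum}

Nothing is assumed about $\tilde X$ in Theorem~\ref{t:noise}. We first show that it inherits some regularity from $X$.

\begin{proposition}\label{p:spec}
Under the assumptions of Theorem~\ref{t:noise}, the kernel $\tilde K$ is nonconstant. Possibly after an alternation of $\tilde X$ if $\tilde K$ is even, $\tilde\mu$ is regular outside the origin.
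\end{proposition}

\begin{proof}
Since $f$ is integrable, $\rho(k)\to0$. Since $f$ is unbounded, $\rho(k)\ne0$ for infinitely many $k$. If $g_\phi$ is nonconstant, the series \eqref{e:cov} with $h=0$ is therefore nonzero for some $k$. Thus $Y$ is not i.i.d., and $\tilde K$ is nonconstant.

\smallskip
\noindent\emph{Step 1.} Fix $|\phi|\le1$ and write $g=g_\phi$, $\tilde g=\tilde g_\phi$. Let $u=u^{(n)}$ be deterministic sequences such that $\tilde X+u$ has relative entropy $o(n)$ with respect to $\tilde X$. We claim that
\begin{equation}\label{e:slow}
\frac1n\sum_{k=1}^{n-1}|\tilde g(u_{k+1})-\tilde g(u_k)|\to0 .
\end{equation}
Let $R_n$ be the law of the terms $1,\dots,n$ of $\tilde K(\tilde X+u)$. Let $Q_n$ be its lift to the \emph{first} representation. Then $D(Q_n\|\P)=o(n)$ and $\E_{Q_n}\phi(Y_k)=\tilde g(u_k)$. By Proposition~\ref{p:red} with $p=0$, the upper limit in \eqref{e:slow} is at most
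\[
2\omega_\phi(\delta)+\|g'\|_\infty\limsup_n\frac1n\sum_{k=1}^{n-1}\E_{Q_n}|L_{k+1}-L_k| .
\]
Under $\P$, the increments of $L$ have variance at most $\delta^2$. Their spectral density is at most $\lambda^2f(\lambda)$, which is bounded. Lemma~\ref{l:quad} gives
\[
\frac1n\sum_{k=1}^{n-1}\E_{Q_n}(L_{k+1}-L_k)^2\le2\delta^2+o(1).
\]
Letting $\delta\to0$ proves \eqref{e:slow}.

\smallskip
\noindent\emph{Step 2.} Let $\lambda_1,\lambda_2\in S(\tilde\mu)$, not necessarily distinct. By Lemma~\ref{l:spec}(b) there are arcs $I_{j,n}$ of length $1/n$, with centers tending to $\lambda_j$, such that $n\tilde\mu(I_{j,n})\to\infty$. Let $w_1,w_2$ be the corresponding sequences, defined from $\tilde\mu$, and put
\[
u=\Re(z_1w_1+z_2w_2).
\]
For fixed $(z_1,z_2)$, this shift has relative entropy $o(n)$ by \eqref{e:CM}, so \eqref{e:slow} holds. Now let $z_1,z_2$ be independent complex Gaussians. By dominated convergence, there are $k_n<n$ such that
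\[
\E|\tilde g(u_{k_n+1})-\tilde g(u_{k_n})|\to0 .
\]
By \eqref{e:w}, along a subsequence, $|w_j(k_n)|^2\to v_j\in[1/4,1]$. The pair $(u_{k_n},u_{k_n+1})$ then converges in law to a centered Gaussian pair $(U,V)$, with both variances equal to $v_1+v_2$ and with covariance $v_1\cos\lambda_1+v_2\cos\lambda_2$. We obtain $\tilde g(U)=\tilde g(V)$ almost surely.

Choose $\phi$ with $\tilde g$ nonconstant. Then $(U,V)$ must be degenerate, which forces $\lambda_1=\lambda_2\in\{0,\pi\}$. Hence $S(\tilde\mu)\subset\{0\}$ or $S(\tilde\mu)=\{\pi\}$. In the second case $V=-U$, so $\tilde g_\phi$ is even for every $\phi$. Then $\tilde K$ is even, and an alternation moves the singular frequency to $0$.

\smallskip
\noindent\emph{Step 3.} Now $\tilde\mu$ is absolutely continuous apart from a possible atom at $0$, of mass $v$ say. Thus $\tilde\rho(k)\to v$. The first representation shows that $\Cov(\phi(Y_0),\phi(Y_k))\to0$. By \eqref{e:cov} for the second one, $\sum_{m\ge1}\tilde g^{(m)}(0)^2v^m/m!=0$. Taking $\tilde g$ nonconstant gives $v=0$.
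\end{proof}

\section{Matching the shifts of two representations}\label{s:shifts}

In this section the two representations play symmetric roles. We assume that:
\begin{itemize}
\item $K$ and $\tilde K$ are nonconstant and $P_0=\tilde P_0$;
\item $\mu$ and $\tilde\mu$ are regular outside the origin, and at least one of their densities is unbounded.
\end{itemize}

\begin{proposition}\label{p:match}
For every $\varepsilon>0$, the set
\[
E_\varepsilon=\{(h,h')\in[-\varepsilon,\varepsilon]^2:\ P_h=\tilde P_{h'}\}
\]
is uncountable.
\end{proposition}

\begin{proof}
By Lemma~\ref{l:spec}(b), $\max(M_n(\mu),M_n(\tilde\mu))\to\infty$. Exchanging the representations if necessary, we may restrict $n$ to a subsequence along which
\begin{equation}\label{e:dom}
M_n(\tilde\mu)\le M_n:=M_n(\mu)\to\infty .
\end{equation}
Choose arcs $I_n$ of length $1/n$ with $n\mu(I_n)\ge M_n/2$. Their centers tend to $0$. Fix $\tau>0$ and let $u=\tau\Re(zw_{I_n})$, where $z$ is a complex Gaussian independent of everything else. Let $R_n$ be the law of the terms $1,\dots,n$ of $K(X+u)$, with $z$ averaged out. By \eqref{e:cost} and convexity,
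\begin{equation}\label{e:Rn}
D(R_n\|\mathrm{law}(Y_1,\dots,Y_n))\le2\tau^2n/M_n=o(n).
\end{equation}
For a cylinder function $\Phi$, we compute the limit of
\[
A_n(\Phi)=\frac1n\sum_{k=1}^{n-p}\E_{R_n}\Phi(Y_k,\dots,Y_{k+p})
\]
in each representation.

\smallskip
\noindent\emph{First representation.} The $k$th term equals $\E\bar\Phi(u_k,\dots,u_{k+p})$. By \eqref{e:w}, $\E|u_{k+1}-u_k|\to0$ uniformly in $k\le n$. Along a further subsequence, the average of the laws of $u_1,\dots,u_n$ converges to a measure $\nu$. This is a mixture of centered normal laws with variances in $[\tau^2/4,\tau^2]$, so it has no atoms. Since $\bar\Phi$ is Lipschitz,
\begin{equation}\label{e:lim1}
A_n(\Phi)\to\int P_h\Phi\;\nu(\rmd h)\qquad\text{for every }\Phi .
\end{equation}

\smallskip
\noindent\emph{Second representation.} Let $Q_n$ be the lift of $R_n$ to the second representation, and write $\tilde X=\tilde L+\tilde Z$ as in Section~\ref{s:entropy}. By Lemma~\ref{l:spec}(a) and \eqref{e:dom}, the covariance matrix of $(\tilde L_k)_{1\le k\le n}$ has norm at most $8\pi M_n$. That of $(\tilde L_{k+1}-\tilde L_k)_{1\le k<n}$ has norm at most $8\pi\delta^2M_n$. Lemma~\ref{l:quad} and \eqref{e:Rn} give
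\begin{align}
\frac1n\sum_{k=1}^n\E_{Q_n}\tilde L_k^2&\le2\tilde\mu([-\delta,\delta])+64\pi\tau^2,\label{e:tight}\\
\frac1n\sum_{k=1}^{n-1}\E_{Q_n}(\tilde L_{k+1}-\tilde L_k)^2&\le\delta^2(2+64\pi\tau^2).\label{e:incr}
\end{align}
By \eqref{e:tight}, the average of the laws of $\tilde L_1,\dots,\tilde L_n$ under $Q_n$ has a weak limit point $\tilde\nu_\delta$. Proposition~\ref{p:red}, \eqref{e:incr} and \eqref{e:lim1} show that, for every $\Phi$,
\[
\Big|\int P_h\Phi\;\nu(\rmd h)-\int\tilde P_h\Phi\;\tilde\nu_\delta(\rmd h)\Big|\le\tilde\omega_\Phi(\delta)+C_{\Phi,\tau}\,\delta .
\]
By \eqref{e:tight} again, $\tilde\nu_\delta$ has a weak limit point $\tilde\nu$ as $\delta\to0$, and
\begin{equation}\label{e:mix}
\int P_h\,\nu(\rmd h)=\int\tilde P_h\,\tilde\nu(\rmd h),\qquad\int h^2\,\tilde\nu(\rmd h)\le64\pi\tau^2 .
\end{equation}

\smallskip
\noindent\emph{Conclusion.} Both covariances tend to zero, so all the laws $P_h$ and $\tilde P_h$ are ergodic. By \eqref{e:mix} and the uniqueness of the ergodic decomposition, the image of $\nu$ under $h\mapsto P_h$ equals the image of $\tilde\nu$ under $h\mapsto\tilde P_h$. Choose $\tau$ so small that $\nu$ and $\tilde\nu$ both give mass greater than $1/2$ to $[-\varepsilon,\varepsilon]$. The set of $h\in[-\varepsilon,\varepsilon]$ such that $P_h$ belongs to the weakly compact set $\{\tilde P_{h'}:|h'|\le\varepsilon\}$ then has positive $\nu$-measure. It is uncountable because $\nu$ has no atoms.
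\end{proof}

\begin{proposition}\label{p:lin}
There is $a\ne0$ such that $P_h=\tilde P_{ah}$ for all $h\in\R$.
\end{proposition}

\begin{proof}
By symmetry we may assume that the density of $\mu$ is unbounded. Then $\rho(k)\ne0$ for infinitely many $k$. Choose $\phi$ such that $g=g_\phi$ and $\tilde g=\tilde g_\phi$ are both nonconstant. This is possible because a vector space is not the union of two proper subspaces.

Fix $\varepsilon>0$. On $E_\varepsilon$ we have $g(h)=\tilde g(h')$. Both functions are analytic, so only finitely many points of $E_\varepsilon$ satisfy $g'(h)\tilde g'(h')=0$. An uncountable subset of the plane has at most countably many isolated points. Hence $E_\varepsilon$ contains a nonisolated point $(h_0,h_0')$ with $g'(h_0)\tilde g'(h_0')\ne0$.

Near this point, $E_\varepsilon$ lies in the graph of the analytic function $\chi=\tilde g^{-1}\circ g$, where $\tilde g^{-1}$ is the local inverse. For each cylinder function $\Phi$, the analytic function $h\mapsto P_h\Phi-\tilde P_{\chi(h)}\Phi$ has zeros accumulating at $h_0$. Therefore
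\[
P_h=\tilde P_{\chi(h)},\qquad h\in J,
\]
where $J$ is an open interval around $h_0$ on which $g'$ and $\tilde g'\circ\chi$ do not vanish.

Fix $h\in J$ and compare the covariances \eqref{e:cov} of these two laws. As $k\to\infty$,
\[
g'(h)^2\rho(k)\,(1+o(1))=\tilde g'(\chi(h))^2\tilde\rho(k)\,(1+o(1)).
\]
Since $g'(h)=\tilde g'(\chi(h))\chi'(h)$, we get
\begin{equation}\label{e:ratio}
\chi'(h)^2=\lim_{k\to\infty,\ \rho(k)\ne0}\frac{\tilde\rho(k)}{\rho(k)} .
\end{equation}
The right-hand side depends neither on $h$ nor on $\varepsilon$. Thus $\chi(h)=ah+b$ on $J$, where $|a|>0$ does not depend on $\varepsilon$, and $|b|\le(1+|a|)\varepsilon$. By analytic continuation, $P_h=\tilde P_{ah+b}$ for all real $h$.

Finally, $\tilde g(b)=g(0)=\tilde g(0)$, and $0$ is an isolated solution of $\tilde g(x)=\tilde g(0)$. So $b=0$ when $\varepsilon$ is small enough.
\end{proof}

\section{Proof of the main results}\label{s:proofs}

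\begin{proof}[Proof of Theorem~\ref{t:noise}]
By Proposition~\ref{p:spec}, after a possible alternation, the assumptions of Section~\ref{s:shifts} hold. Let $a$ be given by Proposition~\ref{p:lin}. Exchanging the two representations replaces $a$ by $1/a$ and exchanges the two conclusions. We may thus assume that $|a|\le1$.

For all $\phi$ and $h$,
\[
\E\tilde K_a\phi(h+\xi)=\E\tilde K\phi\big(ah+a\xi+\sqrt{1-a^2}\,\xi'\big)=\tilde g_\phi(ah)=g_\phi(h).
\]
Hence $K=\tilde K_a$.

Let $X^*=aX+\sqrt{1-a^2}\,W$, where $W$ is an independent standard Gaussian white noise. Its covariance is $\rho_a$. The sequence $\tilde K(X^*+ah)$ has law $P_h=\tilde P_{ah}$. Thus $\tilde K(X^*+h)$ and $\tilde K(\tilde X+h)$ have the same law for every $h$. This remains true when $h$ is replaced by an independent $\mathcal N(0,1)$ variable.

Choose $\phi$ such that $F(x)=\tilde K\phi(\sqrt2\,x)$ is nonconstant, and let $k\ne0$. By \eqref{e:mehler}, the covariance of $\phi(Y_0)$ and $\phi(Y_k)$ in these two randomized models equals
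\[
\sum_{m\ge1}\frac{b_m(F)^2}{m!}\Big(\frac{1+r}2\Big)^m,
\]
with $r=\rho_a(k)$ and $r=\tilde\rho(k)$ respectively. This expression is strictly increasing in $r\in[-1,1]$. Hence $\tilde\rho=\rho_a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
If $|a|<1$, then for any kernel $K$ the measures $K_a(x,\cdot)$, $x\in\R$, are mutually equivalent. Consequently,
\begin{equation}\label{e:det}
\text{a nonconstant kernel $\delta_{G(x)}$ is never of the form $K_a$ with $|a|<1$.}
\end{equation}
Apply Theorem~\ref{t:noise} to $\delta_{G(x)}$ and $\delta_{\tilde G(x)}$. Both are nonconstant, so $|a|=1$ in either conclusion. This is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:est}]
\emph{Step 1: compact classes.} A parameter is a triple $\theta=(\Pi,\mu,d)$. Here $\Pi(\rmd x,\rmd y)=\gamma(\rmd x)K(x,\rmd y)$ for some kernel $K$, and $\mu$ is a symmetric probability measure on $\T$ with density $f$. Measures carry the weak topology. Let $P_\theta$ be the law of $K(X)$, and put $b_m(\theta)=\int yH_m(x)\,\rmd\Pi$.

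For integers $M\ge4$ and $q\ge1$, let $\Theta_{M,q}$ be the set of parameters such that
\begin{gather*}
1/M\le d\le1/2-1/M,\qquad\int y^2\,\rmd\Pi\le M,\qquad b_m(\theta)=0\quad(1\le m<q),\\
f(\lambda)\le M|\lambda|^{-2d}\ \text{ a.e.\ on }\T,\qquad
|b_q(\theta)|^{2/q}f(\lambda)\ge M^{-1}|\lambda|^{-2d}\ \text{ a.e.\ on }[-1/M,1/M].
\end{gather*}
The bound on the second moment gives tightness and makes each $b_m$ continuous. The conditions on $f$ are inequalities between measures, and they pass to weak limits. Hence $\Theta_{M,q}$ is compact. On this class $b_q\ne0$. The true parameter $\theta_0$ belongs to $\Theta_{M,q_0}$ for large $M$.

Fix functions
\[
\Phi_j(y_0,\dots,y_j)=\prod_{t=0}^j\phi_{j,t}(y_t),\qquad j\ge1,
\]
with $\phi_{j,t}$ continuous and bounded by $1$, such that the integrals of the $\Phi_j$ determine any stationary law. The map $\theta\mapsto P_\theta\Phi_j$ is continuous on each class. Indeed, along a convergent sequence of parameters, the functions $K\phi_{j,t}$ converge weak-$*$ in $L^\infty(\R)$. Their tensor product therefore converges weak-$*$ in $L^\infty(\R^{j+1})$, while the nondegenerate densities of $(X_0,\dots,X_j)$ converge in $L^1$.

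\smallskip
\noindent\emph{Step 2: equivalent parameters.} Suppose that $\tilde\theta\in\Theta_{M,q}$ and $P_{\tilde\theta}=P_{\theta_0}$. Apply Theorem~\ref{t:noise}. No alternation can occur, since it would make $\tilde f$ unbounded near $\pi$, where $f$ is bounded. By \eqref{e:det}, for some $0<|a|\le1$,
\begin{equation}\label{e:equiv}
\tilde K=K_a,\qquad f=a^2\tilde f+\frac{1-a^2}{2\pi},\qquad b_m(\tilde\theta)=a^mb_m(\theta_0),
\end{equation}
where $K(x,\cdot)=\delta_{G(x)}$. It follows that $q=q_0$ and $\tilde d=d$.

It also follows that $\theta_0\in\Theta_{M,q}$. The second moment of $Y_0$ is the same for both parameters. The upper bound holds for $f$ because $1/(2\pi)\le M|\lambda|^{-2d}$. The lower bound holds because $|b_q(\theta_0)|^{2/q}f\ge|b_q(\tilde\theta)|^{2/q}\tilde f$.

\smallskip
\noindent\emph{Step 3: the estimator.} Let $\kappa(j)$ be the infimum of the least eigenvalue of the covariance matrix of $(X_0,\dots,X_j)$ over $\bigcup_{M,q\le j}\Theta_{M,q}$. It is positive by compactness. Choose integers $J_n\to\infty$ so slowly that $J_n\le\log n$ and $\kappa(J_n)\ge1/\log n$ for large $n$. Call $\theta$ \emph{compatible} if
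\[
\Big|\frac1{n-j}\sum_{k=1}^{n-j}\Phi_j(Y_k,\dots,Y_{k+j})-P_\theta\Phi_j\Big|\le\frac1{\log n}\qquad\text{for all }j\le J_n .
\]
Enumerate the classes, and take the first class $\Theta_{M,q}$ that contains a compatible parameter. Put $\hat q_n=q$. Let $\hat\theta_n$ maximize $|b_q|$ among the compatible parameters of this class; the measurable maximum theorem gives a measurable choice. If there is no such class, assign arbitrary values. Read $\hat d_n$ and $\hat\rho_n$ from $\hat\theta_n$, and set $\hat G_n(x)=\int y\,\hat K_n(x,\rmd y)$.

\smallskip
\noindent\emph{Step 4: convergence.} By Lemma~\ref{l:spec}(a), $\Lambda_n(\mu)\le Cn^{2d}$. By Lemma~\ref{l:hoeff}, for large $n$, the parameter $\theta_0$ fails to be compatible with probability at most
\[
2J_n\exp\big(-cn^{1-2d}(\log n)^{-4}\big).
\]
So, almost surely, it is compatible for all large $n$. We work on this event.

If a class contains compatible parameters for infinitely many $n$, any limit point $\tilde\theta$ of these parameters satisfies $P_{\tilde\theta}=P_{\theta_0}$, by Step~1. By Step~2, the class then contains $\theta_0$. Hence the selected class is eventually the first one that contains $\theta_0$. In particular $\hat q_n=q_0$ and $|b_{q_0}(\hat\theta_n)|\ge|b_{q_0}(\theta_0)|$ for large $n$. Every limit point of $\hat\theta_n$ thus satisfies \eqref{e:equiv} with $|a|=1$. This proves the convergence of $\hat d_n$ and $\hat\rho_n$.

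Finally, consider a subsequence along which $\hat\Pi_n$ converges to the law of $(\xi,G(a\xi))$. For bounded continuous $\psi$, uniform integrability gives
\[
\|\hat G_n-G(a\,\cdot)\|_{L^1(\gamma)}\le\int|y-\psi(x)|\,\rmd\hat\Pi_n+\|\psi-G(a\,\cdot)\|_{L^1(\gamma)}\longrightarrow2\|\psi-G(a\,\cdot)\|_{L^1(\gamma)} .
\]
The limit can be made arbitrarily small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:rank}]
(a) Write $q=q_0$, $\beta=q(1-2d)$, $G_0=G-\E G(\xi)$ and $b_m=b_m(G_0)$. Let $r(k)=\Cov(Y_0,Y_k)$ and $m(\ell)=\E\prod_{i=0}^3G_0(X_{i\ell})$. By \eqref{e:mehler},
\[
r(\ell)\sim b_q^2\rho(\ell)^q/q!,\qquad\text{so}\qquad\log_2\big(r(\ell)/r(2\ell)\big)\to\beta .
\]

Let $p_R$ be the centered Gaussian density on $\R^4$ with correlation matrix $R$. Near the identity, $R\mapsto p_R/p_{\mathrm{Id}}$ is smooth with values in $L^2(\gamma^{\otimes4})$. Hence $R\mapsto\int G_0^{\otimes4}p_R$ is smooth there. We have $\partial p_R/\partial R_{ij}=\partial_i\partial_jp_R$. The Taylor coefficient of $\prod_{i<j}R_{ij}^{n_{ij}}$ is therefore
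\[
\frac{\prod_ib_{m_i}}{\prod_{i<j}n_{ij}!},\qquad m_i=\sum_{j\ne i}n_{ij},\quad n_{ji}=n_{ij}.
\]
It vanishes unless all $m_i\ge q$. The terms of lowest degree have all $m_i=q$, which means that $n_{01}=n_{23}$, $n_{02}=n_{13}$ and $n_{03}=n_{12}$, with these three numbers adding up to $q$. Thus
\[
m(\ell)=b_q^4\sum_{i+j+k=q}\frac{\rho(\ell)^{2i}\rho(2\ell)^{2j}(\rho(\ell)\rho(3\ell))^k}{(i!\,j!\,k!)^2}+O(\rho(\ell)^{2q+1}),
\]
and $m(\ell)/r(\ell)^2\to T_q(\beta)$.

For fixed $\beta>0$, the sequence $s\mapsto T_s(\beta)$ is strictly increasing. Indeed, the term $(i+1,j,k)$ of $T_{s+1}$ is at least the term $(i,j,k)$ of $T_s$, and $T_{s+1}$ has further positive terms. Hence $q_n^*=q$ as soon as $(\hat\beta,\hat m/\hat r_1^{\,2})$ lies in a fixed small neighborhood of $(\beta,T_q(\beta))$.

It remains to control the sampling error. For large $\ell$, the correlation matrix of $(X_{i\ell})_{0\le i\le3}$ lies between $\frac12\mathrm{Id}$ and $\frac32\mathrm{Id}$. Let $B$ be a nonempty subset of $\{0,1,2,3\}$. Apply \eqref{e:CDP} with exponent $3/2$. The moment $\E\prod_{i\in B}Y_{i\ell}$ is bounded in $\ell$, and clipping changes it by at most
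\[
C\|Y_0-Y_0'\|_{3/2}\le C'\rme^{-\ell/3}.
\]
The products $\prod_{i\in B}Y'_{t+i\ell}$ are bounded by $\rme^{4\ell}$, and $\Lambda_n(\mu)\le\sum_{|k|<n}|\rho(k)|\le Cn^{2d}$. By Lemma~\ref{l:hoeff}, their averages over $t\le n'$ are all within $\rme^{-\ell/3}$ of their means, outside an event of probability at most
\[
30\exp\big(-cn^{1-2d}\rme^{-26\ell/3}\big)\le\exp\big(-n^{1-2d}\rme^{-9\ell}\big)
\]
for large $n$. The statistics $\hat r_1,\hat r_2,\hat m$ are fixed polynomials in these averages. Outside that event, they differ from $r(\ell),r(2\ell),m(\ell)$ by $O(\rme^{-\ell/3})$, which is smaller than any power of $\ell$. This proves the bound. It is summable since $\ell_n=o(\log n)$, so $\hat\beta\to\beta$ and $d_n^*\to d$ almost surely.

\smallskip
(b) The function $h\mapsto\E G(h+\xi)$ is analytic and nonconstant, with derivative $b_1(G(h+\cdot))$. For all small $h\ne0$, the function $G(h+\cdot)$ therefore has rank one, as observed in \cite{BT2}. It lies in $L^2(\gamma)$ by H\"older's inequality. Hence $P_h(\bar q_n=1)\to1$.

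Let $v$ be a sequence equal to $1$ on $[1,n]$ and to $0$ outside $[-n,2n]$, with increments $O(1/n)$. Put $\hat v(\lambda)=\sum_kv_k\rme^{-\rmi k\lambda}$ and apply \eqref{e:CM} with $\psi=h\hat v/(2\pi f)$. The relative entropy between the laws of $(Y_1,\dots,Y_n)$ under $P_h$ and under $P_0$ is at most
\[
Ch^2\int_\T|\hat v|^2|\lambda|^{2d}\rmd\lambda\le Ch^2\Big(\int_\T|\hat v|^2\Big)^{1-d}\Big(\int_\T\lambda^2|\hat v|^2\Big)^d\le C'h^2n^{1-2d}.
\]
Let $B=\{\bar q_n=1\}$. Using \eqref{e:ent} with $s=1$ and $V=\mathbf 1_B\log(1/P_0(B))$, we get
\[
P_h(B)\log\frac1{P_0(B)}\le C'h^2n^{1-2d}+\log2 .
\]
Since $B\subset\{\bar q_n\ne q_0\}$, the result follows by letting $n\to\infty$ and then $h\to0$.
\end{proof}

\appendix
\section{Technical lemmas}\label{s:app}

The relative entropy $D(Q\|P)$ is convex in $Q$. It does not increase when the same Markov kernel is applied to $Q$ and $P$. It satisfies the entropy inequality
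\begin{equation}\label{e:ent}
s\,\E_QV\le D(Q\|P)+\log\E_P\rme^{sV},\qquad s>0 .
\end{equation}
If $\psi\in L^2(\mu)$ is complex valued and $u_k=\Re\int\rme^{\rmi k\lambda}\psi(\lambda)\mu(\rmd\lambda)$, the Cameron--Martin formula gives
\begin{equation}\label{e:CM}
D\big(\mathrm{law}(X+u)\,\big\|\,\mathrm{law}(X)\big)\le\frac12\int|\psi|^2\,\rmd\mu .
\end{equation}

We also use the following Gaussian H\"older inequality \cite[Theorem~1]{CDP}. Let $V_1,\dots,V_N$ be centered jointly Gaussian vectors. Suppose that their joint covariance matrix is at most $A$ times its block diagonal part, in the sense of quadratic forms. Then, for nonnegative Borel functions $F_k$,
\begin{equation}\label{e:CDP}
\E\prod_{k=1}^NF_k(V_k)\le\prod_{k=1}^N\big(\E F_k(V_k)^A\big)^{1/A}.
\end{equation}

\begin{lemma}\label{l:hoeff}
Let $Z$ be a centered stationary Gaussian sequence with spectral measure $\mu$, and let $\eta$ be an independent i.i.d.\ $\mathcal N(0,1)$ sequence. Let $0\le t_1<\dots<t_m\le p<n$. Suppose that the covariance matrix of $(Z_{t_i})_{i\le m}$ is at least $\kappa\,\mathrm{Id}$, with $\kappa>0$. For $1\le k\le n-p$, let $\Psi_k$ be a function of $V_k=(Z_{k+t_i},\eta_{k+t_i})_{i\le m}$ with $|\Psi_k|\le1$. Put $T=\sum_k(\Psi_k-\E\Psi_k)$ and $A=m\Lambda_n(\mu)/\kappa$. Then, for $s\in\R$ and $x>0$,
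\[
\E\rme^{sT}\le\rme^{A(n-p)s^2/2},\qquad\P\big(|T|>(n-p)x\big)\le2\rme^{-(n-p)x^2/(2A)} .
\]
\end{lemma}

\begin{proof}
Each time index occurs in at most $m$ of the vectors $V_k$. By the Cauchy--Schwarz inequality,
\[
\mathrm{Var}\Big(\sum_{k,i}c_{k,i}Z_{k+t_i}\Big)\le m\Lambda_n(\mu)\sum_{k,i}c_{k,i}^2\le A\sum_k\mathrm{Var}\Big(\sum_ic_{k,i}Z_{k+t_i}\Big).
\]
The same holds for $\eta$, because $A\ge m$. So \eqref{e:CDP} applies to $F_k=\exp(s(\Psi_k-\E\Psi_k))$. Hoeffding's lemma gives $\E F_k^A\le\rme^{A^2s^2/2}$. The tail bound follows from Markov's inequality.
\end{proof}

\begin{lemma}\label{l:quad}
Suppose that, under $P$, the vector $V$ is centered Gaussian with covariance $\Sigma\le\Lambda\,\mathrm{Id}$. Then
\[
\E_Q|V|^2\le2\operatorname{tr}\Sigma+4\Lambda\,D(Q\|P).
\]
\end{lemma}

\begin{proof}
Take $s=1/(4\Lambda)$ and let $\sigma_i$ be the eigenvalues of $\Sigma$. Then
\[
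\log\E_P\rme^{s|V|^2}=-\tfrac12\sum_i\log(1-2s\sigma_i)\le2s\operatorname{tr}\Sigma .
\]
Apply \eqref{e:ent}.
\end{proof}

\begin{lemma}\label{l:spec}
Let $\mu$ be a spectral measure.
\begin{enumerate}[(a)]
\item We have $\Lambda_n(\mu)\le8\pi M_n(\mu)$.
\item If $\lambda_0\in S(\mu)$, there are closed arcs $I_n$ of length $1/n$, with centers tending to $\lambda_0$, such that $n\mu(I_n)\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) This is Gallagher's argument for the large sieve \cite{Gal}. Let $V(\lambda)=\sum_{k=1}^nv_k\rme^{\rmi k\lambda}$. Divide $\T$ into arcs $I$ of length between $1/(2n)$ and $1/n$. On each of them,
\[
\sup_I|V|^2\le2n\int_I|V|^2+2\int_I|VV'| .
\]
By Parseval's identity, the sum of these bounds is at most $8\pi n|v|^2$. Since $\mu(I)\le M_n(\mu)/n$, we get $\int|V|^2\rmd\mu\le8\pi M_n(\mu)|v|^2$.

(b) For any $C$, every neighborhood of $\lambda_0$ contains an arc $I$ of positive length with $\mu(I)>C|I|$. For $n\ge1/|I|$, cover $I$ by at most $2n|I|$ closed arcs of length $1/n$ that meet it. One of them has mass at least $C/(2n)$. A diagonal argument concludes the proof.
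\end{proof}

\end{document}
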